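\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assertion}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wM}{\widetilde M}
\newcommand{\eps}{\varepsilon}

\title[Manifolds with radial curvature bounded below]{The topology of closed manifolds with radial curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which closed manifolds carry a metric whose radial curvature at a base point is bounded below by the curvature of a given surface of revolution. If the surface is noncompact and has negative total curvature, however small, then every simply connected manifold of dimension other than four does. For general manifolds of dimension $n\ge5$, the amount of negative curvature needed in the surface grows exactly like $k^{1/(n-1)}$, where $k$ is the least number of generators of the fundamental group. We also show that, in every dimension $n\ge4$, radial curvature at least one and volume close to half that of the unit sphere allow arbitrarily large Betti numbers.
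\end{abstract}

\maketitle

\section{Introduction}

Radial curvature geometry studies a complete pointed Riemannian manifold $(M,o)$ under curvature assumptions made only along the minimizing geodesics from $o$. The reference space is a surface of revolution $(\wM,\tilde o)$ with metric
\[
ds^2=dr^2+f(r)^2d\theta^2
\]
and Gauss curvature $K(r)=-f''(r)/f(r)$. As in \cite{ISU}, we call $(M,o)$ \emph{referred} to $\wM$ if a plane tangent to a minimizing geodesic from $o$, at distance $r$ from $o$, always has sectional curvature at least $K(r)$. Conditions of this kind go back to Klingenberg \cite{Kl}.

The Alexandrov-Toponogov comparison theorem for triangles with a vertex at $o$ was proved for constant $K$ by Machigashira \cite{Mac}, for von Mangoldt surfaces in \cite{IMS}, and for sectors without cut points in \cite{KT}. Innami, Shiohama and Uneme \cite{ISU} proved it for general $\wM$ under a condition on the cut loci, and Hebda and Ikeda \cite{HI} found necessary and sufficient conditions. The purpose of these theorems is to control the topology of $M$. The theory has produced sphere theorems \cite{MS,Mar,KO}, restrictions on the ends \cite{KO,ISU}, and finiteness of topological type \cite{Mac,KT}. When $\wM$ is noncompact, the hypotheses usually concern its total curvature $c(\wM)$.

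The question behind this work is which manifolds can be referred to a given surface. If \emph{all} sectional curvatures are bounded below by $K(r)$, very few can. The Betti numbers are bounded when $K=0$ by Gromov's theorem \cite{G2}. By Abresch's extension \cite{Ab}, they are still bounded when $K\le0$ is nondecreasing and $c(\wM)$ is finite. In the present paper we show that for radial curvature the answer is entirely different.

\begin{thm}[The existence theorem]\label{main1}
Let $\wM$ be a noncompact surface of revolution with $c(\wM)<0$. Every closed simply connected manifold of dimension $n\ne4$ has a Riemannian metric and a base point which are referred to $\wM$. The same is true of every closed manifold of dimension $n\ge5$ with cyclic fundamental group, and of every closed $4$-manifold which has a handle decomposition without $1$-handles.
\end{thm}

The total curvature may be as close to $0$ as we please. We may also take $K\le0$, so that $\wM$ has no cut points and the comparison theorem of \cite{ISU} holds for all triangles with a vertex at $o$.

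The fundamental group does give an obstruction, and we determine its size. Let $c_-(\wM)$ be the integral of $\max\{-K,0\}$ over $\wM$. For a closed manifold $M$, let $c_-(M)$ be the infimum of $c_-(\wM)$ over all noncompact $\wM$ to which some pointed metric on $M$ is referred. The \emph{rank} of a group is its least number of generators.

\begin{thm}[The rank theorem]\label{main2}
Let $M$ be a closed connected manifold of dimension $n\ge5$, and let $k=\max\{1,\operatorname{rank}\pi_1(M)\}$. Then
\[
\frac{1}{100\pi}\,k^{1/(n-1)}\le 1+\frac{c_-(M)}{2\pi}\le C_n\,k^{1/(n-1)},
\]
where $C_n$ depends only on $n$.
\end{thm}

\begin{cor}
Let $n\ge5$. The members of a family of closed connected $n$-manifolds can all be referred to one noncompact surface of revolution of finite total curvature if and only if the ranks of their fundamental groups are bounded.
\end{cor}

For a smaller class of manifolds no negative curvature is needed. Marenich \cite{Mar} proved that a manifold with radial curvature at least $1$ is homeomorphic to a sphere if its volume exceeds half that of the unit sphere $S^n$. Just below this value there is no bound on the topology.

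\begin{thm}[Positive radial curvature]\label{main3}
Let $M$ be one of the following closed $n$-manifolds:
\begin{enumerate}
\item a connected sum of any number of products $S^p\times S^{n-p}$, where $p$ may vary with $2\le p\le n-2$;
\item an $(m-1)$-connected manifold of dimension $n=2m\ge6$;
\item a $4$-manifold with a handle decomposition without $1$-handles.
\end{enumerate}
For every $\eps>0$ there are a metric on $M$ and a point $o$ such that the radial curvature is at least $1$ and
\[
\max_{x\in M} d(o,x)>\frac\pi2-\eps,\qquad \vol M>\Bigl(\frac12-\eps\Bigr)\vol S^n .
\]
\end{thm}

Thus Gromov's Betti number theorem and the finiteness theorem of Grove and Petersen \cite{GP} both fail for radial curvature in every dimension $n\ge4$. For Ricci curvature, the corresponding failures were found by Sha and Yang \cite{SY} and by Perelman \cite{Pe}.

The idea of the proof is as follows. A conformal change moves all the negative radial curvature into a conical point at $o$, so it suffices to keep a weighted integral of the negative curvature small. We cut $M$ along a hypersurface $F$ into two handlebodies with handles of index at most $n/2$. Each of them has a metric which is extremely thin and has almost convex boundary. Minimizing geodesics from $o$ stay in such a piece for so short a time that its curvature hardly counts. We join the two pieces by a long, slowly widening neck $\R\times F$ which contains $o$. The metric on $F$ is supplied by induction on the dimension.

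Several ingredients are adapted from other settings. The splitting of $M$ and the compression of handles are familiar from open book decompositions \cite{Wi}. The spines of our thin pieces are modelled on Turaev's shadows of $4$-manifolds \cite{Tu}. The smoothing is that of Greene and Wu \cite{GW}. The lower bound in Theorem \ref{main2} uses Gromov's short basis \cite{G1}. His proof applies Toponogov's theorem in the universal cover, where it is not available to us, and we replace it by an argument with the gradient flow of the distance function.

In \S2 we fix notations and state the results in a sharper form. In \S3 we study conformal changes. In \S4 we decompose $M$, and in \S5 we construct the thin metrics. In \S6 we carry out the induction step. Theorems \ref{main1} and \ref{main2} are proved in \S7, and Theorem \ref{main3} in \S8. We use \cite{CE} for basic comparison geometry, and \cite{Hi} for general position and the disc theorem.

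\section{Notations and statements}

From now on $M$ is a closed connected smooth manifold of dimension $n\ge2$, and $r=d(o,\cdot)$. A \emph{segment} is a minimizing geodesic. A plane in $T_xM$ is \emph{radial} if it contains the velocity at $x$ of a segment from $o$ to $x$, and the \emph{radial curvature} is the sectional curvature of such planes. We write $\omega_d$ for the unit round metric on $S^d$. Principal curvatures are signed so that a Euclidean ball has positive ones.

The function $f$ of a reference surface is defined for $0\le r<\ell\le\infty$, with $f(0)=0$ and $f'(0)=1$. When we speak of $c(\wM)=2\pi\int_0^\infty Kf\,dr$, we assume that the positive part of this integral is finite. The value $-\infty$ is allowed. From $f''=-Kf$ we get
\begin{equation}\label{slope}
\lim_{r\to\infty}f'(r)=1-\frac{c(\wM)}{2\pi},\qquad f'\le 1+\frac{c_-(\wM)}{2\pi}.
\end{equation}

A \emph{conic metric} on $(M,o)$ with \emph{link} $h$ is a smooth metric on $M\smallsetminus\{o\}$ which equals $dr^2+r^2h$ near $o$, in the polar coordinates of some chart. Here $h$ is a smooth metric on $S^{n-1}$. We call $h$ \emph{admissible} for $M$ if $M$ has a conic metric with link $h$ and nonnegative radial curvature. A radial reparametrization of a punctured ball does not change the diffeomorphism type of $M$, and we make such changes without comment.

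A compact $n$-manifold $N$ is \emph{shallow} if it is obtained in the following way. Let $L$ be a Euclidean line bundle over a compact $(n-1)$-manifold $T$ with $\partial T\ne\emptyset$. Let $Z$ be a compact manifold, possibly empty, whose components have dimensions at most $n-2$. Let $\nu$ be a Euclidean vector bundle over $Z$ whose total space has dimension $n$. Suppose that $\partial Z$ is embedded in $\partial T$ with normal bundle $\nu'$, and that an isomorphism $\nu|_{\partial Z}\cong\nu'\oplus L$ is given. Then $N$ is the interval bundle $D(L)$, with the disc bundle $D(\nu)$ attached along a tubular neighborhood of $\partial Z$ in $\partial D(L)$ by means of this isomorphism. Corners are always rounded.

We shall prove the following three theorems.

\begin{thm}\label{restate1}
Let $n\ge3$ and $k\ge1$. Suppose that $M$ has a handle decomposition with one $0$-handle and at most $k$ $1$-handles. If $\wM$ is noncompact and
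\[
1-\frac{c(\wM)}{2\pi}>\min\bigl\{2k-1,\ C_nk^{1/(n-1)}\bigr\},
\]
then $M$ has a smooth pointed metric referred to $\wM$.
\end{thm}

\begin{thm}\label{restate2}
If $(M,o)$ is referred to a surface of revolution, compact or not, with $f'\le a$, then $\operatorname{rank}\pi_1(M)\le(100\pi a)^{n-1}$.
\end{thm}

\begin{thm}\label{restate3}
If the complement of an open ball in $M$ is shallow, then the conclusion of Theorem \ref{main3} holds for $M$.
\end{thm}

\begin{rem}\label{handles}
We use the following theorem of Wall \cite{Wa}. If $W$ is a compact $n$-manifold, $(W,\partial W)$ is $j$-connected and $j\le n-4$, then $W$ is built on a collar of $\partial W$ without handles of index at most $j$. For $n\ge5$, apply this with $j=1$ to the complement of a neighborhood of a wedge of circles which generate $\pi_1(M)$. It shows that $M$ has a handle decomposition with one $0$-handle and $\operatorname{rank}\pi_1(M)$ $1$-handles.

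Hence Theorem \ref{main1} follows from Theorem \ref{restate1} with $k=1$. In dimensions two and three a simply connected $M$ is a sphere \cite{MT}, and a small round metric will do. Theorem \ref{main2} follows from Theorems \ref{restate1} and \ref{restate2} and \eqref{slope}, since every negative number is the total curvature of a surface with $K\le0$.
\end{rem}

\section{Conformal changes of radial curvature}

Let $g$ be a metric on $M\smallsetminus\{o\}$, and let $r_1>\max r$. Let $f$ be a smooth function on $[0,r_1]$ with $f(0)=0$ and $f>0$ elsewhere. We say that $g$ is \emph{controlled} by $f$ if its radial curvature is at least $-f''(r)/f(r)$, and if $g=dr^2+f(r)^2h$ on some punctured ball $\{0<r<2r_0\}$, where $h$ is a metric on $S^{n-1}$. Put $J(s)=\int_0^sf$. The Hessian comparison theorem then gives
\begin{equation}\label{hess}
\Hess J(r)\le f'(r)\,g
\end{equation}
in the support sense on $M\smallsetminus\{o\}$.

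We want to multiply $g$ by a function of $r$. Such a function is not smooth on the cut locus. The next proposition says that this does no harm if the function is increasing.

\begin{prop}\label{conformal}
Let $g$ be controlled by $f$. Let $w$ be a smooth function on $(0,r_1]$ such that $e^w$ is integrable and $w'>0$ on $[r_0,r_1]$. Put
\[
\bar r(s)=\int_0^se^w,\qquad \sigma=f'+w'f,\qquad \overline K=-\frac{\sigma'}{e^{2w}f}.
\]
For every $\eps>0$ there is a smooth function $\rho$ on $M\smallsetminus\{o\}$, equal to $r$ on $\{r\le r_0\}$, such that $\bar g=e^{2w(\rho)}g$ satisfies $|d_{\bar g}(o,\cdot)-\bar r(r)|<\eps$ and has radial curvature at least $\overline K(r)-\eps$. On $\{r\le r_0\}$ we have $\bar g=d\bar r^2+(e^wf)^2h$, and the radial curvature is $\overline K(r)$.
\end{prop}

\begin{proof}
The last sentence is a direct calculation. Let $\phi$ be a smooth radial kernel of mass one on $\R^n$, positive exactly on the open unit ball. As in \cite{GW}, we smooth $U=J(r)$ on $\{r\ge r_0\}$ by
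\[
U_\delta(x)=\int_{T_xM}U(\exp_x\delta v)\,\phi(v)\,dv .
\]
If $v(t)$ is parallel along a unit speed geodesic and $|v|\le1$, then the curve $\exp\delta v(t)$ has speed $1+O(\delta)$ and acceleration $O(\delta)$. Hence \eqref{hess} gives $\Hess U_\delta\le(f'(r)+o(1))g$. Off the cut locus $U_\delta\to U$ smoothly, so we can patch $U_\delta$ with $U$ on $\{r_0\le r\le 3r_0/2\}$ by a fixed cutoff function. Put $\rho_\delta=J^{-1}(U_\delta)$. Then $d\rho_\delta$ is uniformly bounded, and on $\{r\ge r_0\}$
\begin{equation}\label{hessrho}
\Hess\rho_\delta\le\frac{f'(r)}{f(r)}\,(g-d\rho_\delta^2)+o(1)\,g .
\end{equation}
The function $(\rho_\delta-r)/\delta$ is bounded, and it tends to $0$ locally uniformly off the cut locus.

The metrics $g_\delta=e^{2w(\rho_\delta)}g$ converge uniformly to $g_*=e^{2w(r)}g$. The $g_*$-distance from $o$ is $\bar r(r)$, and the $g_*$-segments from $o$ are the $g$-segments. This gives the estimate for the distance.

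To estimate the curvature, take a sequence $\delta=\delta_j\to0$, and write $\rho_j$ and $g_j$ accordingly. Let $\gamma_j$ be a $g_j$-segment from $o$ to a point $x_j$ with $r(x_j)\ge r_0$. Let $\xi_j,X_j$ be $g$-orthonormal vectors at $x_j$, where $\xi_j$ is the direction of $\gamma_j$. We pass to subsequences freely, and assume that $(x_j,\xi_j,X_j)\to(x,\xi,X)$. It suffices to prove
\begin{equation}\label{goal}
\liminf K_{g_j}(\xi_j,X_j)\ge\overline K(r(x)).
\end{equation}
This is clear if $r(x)<2r_0$, so let $r(x)\ge2r_0$. Outside $\{r<r_0\}$ the curves $\gamma_j$ have uniformly bounded $g$-curvature. Hence they converge in $C^1$ to a $g$-segment, and the plane spanned by $\xi$ and $X$ is radial for $g$.

A segment from $o$ meets the cut locus at most in its endpoint. By dominated convergence, the $g_j$-length and the $g_*$-length of $\gamma_j$ differ by $o(\delta_j)$. The same holds for a $g$-segment from $o$ to $x_j$. So the $g_*$-length of $\gamma_j$ is at most $\bar r(r(x_j))+o(\delta_j)$. Since every arc from $o$ to a point $y$ has $g_*$-length at least $\bar r(r(y))$, we obtain
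\begin{equation}\label{ray}
r(\exp_{x_j}(-s\delta_j\xi_j))=r(x_j)-s\delta_j+o(\delta_j)
\end{equation}
for each fixed $s\ge0$.

The function $r$ is semiconcave. Therefore the functions
\[
v\longmapsto\delta_j^{-1}\bigl(r(\exp_{x_j}\delta_jv)-r(x_j)\bigr)
\]
converge to a concave $1$-Lipschitz function $b$ on $T_xM$, and $b(-s\xi)=-s$ for $s\ge0$ by \eqref{ray}. The same rescalings of $\rho_j$ converge smoothly to $b*\phi$. The formula for a conformal change reads
\begin{align*}
e^{2w}K_{g_j}(\xi_j,X_j)={}&K_g(\xi_j,X_j)-w'\bigl(\Hess\rho_j(\xi_j,\xi_j)+\Hess\rho_j(X_j,X_j)\bigr)\\
&+(w'^2-w'')\bigl((\xi_j\rho_j)^2+(X_j\rho_j)^2\bigr)-w'^2|\nabla\rho_j|^2 .
\end{align*}
If $\partial_\xi^2(b*\phi)(0)<0$, then $\Hess\rho_j(\xi_j,\xi_j)\to-\infty$. By \eqref{hessrho} and $w'>0$, the curvature tends to $+\infty$.

Otherwise the nonpositive measure $\partial_\xi^2b$ vanishes on the open unit ball. Since $D^2b$ is semidefinite, $\partial_\xi b$ is constant on this ball, and the constant is $1$. As $b$ is $1$-Lipschitz, it follows that $\nabla\rho_j(x_j)\to\xi$. By \eqref{hessrho}, the lower limit of the right-hand side is at least
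\[
-\frac{f''}{f}-w'\frac{f'}{f}-w''=-\frac{\sigma'}{f}.
\]
This proves \eqref{goal}.
\end{proof}

For $\kappa=0$ we put $\sn t=t$ and $\cs t=1$. For $\kappa=1$ we put $\sn t=\sin t$ and $\cs t=\cos t$.

\begin{lem}\label{interpolate}
Let $\kappa\in\{0,1\}$ and $\eps>0$, and let $h_1\le h$ be metrics on a closed manifold $F$. There is a metric $dt^2+h(t)$ on $(0,\pi/2)\times F$ with the following properties.
\begin{enumerate}
\item $h(t)=\sn^2t\cdot h$ for small $t$, and $h(t)=\sn^2t\cdot h_1$ for $t\ge3/4$. Moreover $h(t)\ge\sn^2t\cdot h_1$ for all $t$.
\item The planes containing $\partial_t$ have curvature at least $\kappa-\eps$, and at least $\kappa$ if $t\notin[1/2,3/4]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h_1=h(H\cdot,H\cdot)$, where $H$ is $h$-symmetric and $0<H\le I$. Let $m$ be a smooth concave function with $m(x)=x$ near $0$ and $m(x)=\delta$ for $x\ge2\delta$. Put $\chi=\cs\cdot\, m(\sn/\cs)$ on $(0,1/2]$, so that $\chi''+\kappa\chi\le0$ there. Cut $\chi$ off to $0$ on $[1/2,3/4]$, keeping $\chi\ge0$ and $|\chi|+|\chi''|=O(\delta)$. Set
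\[
A(t)=\sn t\cdot H+\chi(t)(I-H),\qquad h(t)=h(A(t)\cdot,A(t)\cdot).
\]
The operators $A(t)$ commute. Hence the curvature operator in the direction $\partial_t$ is $-A''A^{-1}=\kappa-(\chi''+\kappa\chi)(I-H)A^{-1}$. It remains to take $\delta$ small.
\end{proof}

\begin{lem}\label{absorb}
Let $g$ be a conic metric on $M$ with link $h_1$.
\begin{enumerate}
\item If $g$ is controlled by a function $f$ with $f(r)=r$ near $0$ and $f'<a$, then $a^2h_1$ is admissible.
\item Suppose that $g$ has radial curvature at least $-\lambda(r)$, where $\lambda\ge0$ is smooth and vanishes near $0$. Then every metric
\[
h>\exp\Bigl(2\int_0^\infty r\lambda(r)\,dr\Bigr)h_1
\]
is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a nonincreasing function $\sigma>f'$ which equals $a$ near $0$ and has $\sigma'<0$ on $[r_0,r_1]$. Define $w$ by $w'=(\sigma-f')/f$. Then $\overline K\ge0$, and $\overline K>0$ on $[r_0,r_1]$. Near $0$ the function $e^w$ is a multiple of $r^{a-1}$, so $e^wf=a\bar r$. Now apply Proposition \ref{conformal}.

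(2) Choose $a>\exp\int r\lambda$ with $a^{-2}h\ge h_1$. Insert near $o$ a rescaled copy of the metric of Lemma \ref{interpolate} with $\kappa=0$. This changes the link to $a^{-2}h$ and does not change $r$. It increases the scale invariant quantity $\int r\lambda$ as little as we please. The new metric is controlled by the solution of $f''=\lambda f$ with $f(r)=r$ near $0$. Since $f\le rf'$, we have $f'\le\exp\int r\lambda<a$, and (1) applies.
\end{proof}

\begin{lem}\label{model}
If $a^2\omega_{n-1}$ is admissible for $M$, and $\wM$ is noncompact with $1-c(\wM)/2\pi>a$, then $M$ has a smooth pointed metric referred to $\wM$.
\end{lem}

\begin{proof}
Let $K_+=\max\{K,0\}$. By \eqref{slope} there is an $R$ with $\int_R^\infty K_+f<f'(R)-a$. Choose a smooth function $\widehat K\ge K$ such that $\widehat K=K$ on $[0,R]$, $\widehat K>K_+$ on $[R+1,\infty)$, and still $\int_R^\infty\widehat K_+f<f'(R)-a$. Let $\hat f$ solve $\hat f''+\widehat K\hat f=0$ and agree with $f$ on $[0,R]$. By Sturm comparison $\hat f\le f$ as long as $\hat f>0$. Hence $\hat f'>a$ on $[R,\infty)$. Moreover $\hat f$ is concave on $[R+1,\infty)$, so the integral of $1/\hat f$ diverges at infinity.

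The given conic metric is controlled by the function $ar$, with $h=\omega_{n-1}$. Define $\bar r(r)$ for all $r>0$ by
\[
\frac{d\bar r}{\hat f(\bar r)}=\frac{dr}{ar},\qquad \bar r(r_0)=R+1,
\]
and put $e^w=d\bar r/dr$. Then $\sigma=\hat f'(\bar r)$, so $w'>0$ for $r\ge r_0$, and $\overline K=\widehat K(\bar r)$. On $\{r\le r_0\}$ the metric of Proposition \ref{conformal} is $d\bar r^2+\hat f(\bar r)^2\omega_{n-1}$, which is smooth at $o$. Elsewhere the strict inequality $\widehat K>K$ absorbs the errors $\eps$.
\end{proof}

\section{Shallow manifolds}

We write $I=[-1,1]$. A product $P\times I$, with $P$ compact and $\partial P\ne\emptyset$, is shallow. We first recall a standard compression argument.

\begin{lem}\label{compress}
Let $N$ be a compact $n$-manifold, $n\ge3$, built from handles of index less than $n/2$. Then $N\cong P\times I$, where $P$ has the same number of handles of each index as $N$.
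\end{lem}

\begin{proof}
Suppose that the union of the handles of index at most $i$ is $P\times I$. Let $\Sigma$ be the union of the attaching spheres of the handles of index $i+1<n/2$. Then $\dim\Sigma=i$ and $2i<n-2$.

The manifold $P$ has a spine which is a finite union of submanifolds of dimension at most $i$, and whose complement is a collar of $\partial P$. By general position, $\Sigma$ misses both copies of this spine in $\partial(P\times I)$. So $\Sigma$ can be isotoped into $\partial P\times(-1,1)$. Since $2i<\dim\partial P$, after a perturbation its projection to $\partial P$ is an embedding. We slide $\Sigma$ into $\partial P\times\{0\}$.

In the framing of an attaching sphere, the unit normal field in the direction of $I$ is a map $S^i\to S^{n-2-i}$. This map is null-homotopic. We can therefore deform the framing until this field is its last vector. The handles are then products of $I$ with handles attached to $P$.
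\end{proof}

In the middle dimension double points appear. They are dealt with as in the construction of a shadow \cite{Tu}.

\begin{lem}\label{shadow}
Let $B$ be a compact $(n-2)$-manifold with boundary. Let $\Sigma\subset{\rm Int}(B)\times S^1$ be a disjoint union of embedded spheres of dimensions at most $n-3$. Suppose that the projection $\Sigma\to B$ is an immersion which is injective except for finitely many double points. Then every manifold obtained from $B\times D^2$ by attaching handles along $\Sigma$ is shallow.
\end{lem}

\begin{proof}
Let $\vartheta:\Sigma\to S^1\subset\R^2$ be the second projection. At the two preimages of a double point it takes different values. By an isotopy which changes only $\vartheta$, we make $\vartheta$ constant near each of these preimages, with antipodal values. The line $\R\vartheta$ is then well defined on the image $\overline\Sigma\subset B$. It extends to a smooth line field $\Gamma\subset\R^2$ over a neighborhood of $\overline\Sigma$.

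Let $V\subset B$ be the disjoint union of a small compact neighborhood of $\overline\Sigma$ with smooth boundary and a collar of $\partial B$. Over the collar take $\Gamma$ constant. Put $T=D(\Gamma)\subset V\times D^2$ and $L=\Gamma^\perp$. Then $V\times D^2$ is the interval bundle $D(L)$ over $T$.

Let $Z_0$ be the closure of $B\smallsetminus V$. The disc bundle $Z_0\times D^2$ is attached to $D(L)$ along a tubular neighborhood of $\partial Z_0\times\{0\}\subset\partial T$. The spheres $\Sigma$ lie in $\partial T$, away from this neighborhood. So we may take for $Z$ the disjoint union of $Z_0$ and the cores of the handles.
\end{proof}

\begin{prop}\label{split}
Let $n\ge3$.
\begin{enumerate}
\item A compact $n$-manifold built from handles of index at most $n/2$ is shallow.
\item Suppose that $M$ has a handle decomposition with one $0$-handle and $j$ $1$-handles. Then $M$ is the union of two shallow manifolds $N'$ and $N''$ along a connected common boundary $F$. If $n\ge4$, then $F$ has a handle decomposition with one $0$-handle and $j$ $1$-handles. If $n=3$, then $\chi(F)=2-2j$.
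\end{enumerate}
\end{prop}

\begin{proof}
(1) For odd $n$ this follows from Lemma \ref{compress}. Let $n=2m$. By two applications of that lemma, the union of the handles of index less than $m$ is $P\times I$ with $P=B\times I$. We regard it as $B\times D^2$, with $P\times\{1\}\subset B\times S^1$.

The attaching spheres of the $m$-handles have dimension $m-1$, and the boundary has dimension $2m-1$. So they miss a spine of $P\times\{-1\}$, and they can be isotoped into the interior of $P\times\{1\}$. Since $\dim B=2(m-1)$, their projection to $B$ is generically an immersion with finitely many double points and no triple points. Lemma \ref{shadow} applies.

(2) Let $N'$ be the union of the handles of index less than $n/2$. Its complement $N''$ is built from dual handles of index at most $n/2$, so both are shallow. By Lemma \ref{compress}, $N'=P\times I$, and $F$ is the double of $P$. The second copy of $P$ contributes dual handles of index at least $(n-1)/2$, which is greater than $1$ for $n\ge4$. For $n=3$ we have $\chi(F)=2\chi(P)=2-2j$.
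\end{proof}

\section{Thin metrics and caps}

In the next proposition, the essential point is that the same $h$ serves for every $\eta$.

\begin{prop}\label{thin}
Let $N$ be shallow, let $h$ be a metric on $\partial N$, and let $\eta>0$. Then $N$ has a metric with the following properties.
\begin{enumerate}
\item The induced metric on $\partial N$ is at most $h$.
\item The principal curvatures of $\partial N$ are at least $-\eta$.
\item There are $d,k_0>0$ with $(1+k_0)d\le\eta$ such that every point is within distance $d$ of $\partial N$ and all sectional curvatures are at least $-k_0$.
\end{enumerate}
If $(\partial N,h)$ is a round sphere, we can also arrange that the volume of $\partial N$ is at least $(1-\eta)\vol(\partial N,h)$.
\end{prop}

\begin{proof}
We may assume that $\eta$ is small, and it suffices to prove (2) with a universal multiple of $\eta$.

\emph{Step 1. A family of copies of $N$.} Choose smooth functions $p,\chi:[-2,1]\to[0,1]$ as follows. We have $p=1$ for $s\le-1$, $p>0$ for $s<0$, $p=e^{1/s}$ for small negative $s$, and $p=0$ for $s\ge0$. We have $\chi=0$ for $s\le-1$ and $\chi=1$ for $s\ge-1/2$. Put $P_\tau=p+\tau\chi$ for $0\le\tau\le1$.

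Attach the \emph{horns} $\{(x,s):x\in\nu',\ |x|\le P_1(s)\}$ to $T$ along a tubular neighborhood of $\partial Z$ in $\partial T$, and round the corners near $s=-2$. Call the result $T_1$, and call the complement of $\{s>-1\}$ its \emph{body}. On the horns put $Q_\tau=|x|^2/P_\tau(s)^2$. Extend $Q_\tau$ over the body, independently of $\tau$, so that $0\le Q_\tau\le1$ there and the boundary of $T_1$ is the regular level $Q_\tau=1$. For $0<\tau\le1$ set
\[
W_\tau=\{(y,v)\in L:\ |v|^2/\tau^2+Q_\tau(y)\le1\}\cup\{e\in\nu:\ |e|\le\tau\}.
\]
Here the part $0\le s\le1$ of the first set is identified with the part of the second set over a collar of $\partial Z$, by $e=(x,v)$. Then $W_1$ is diffeomorphic to $N$, and $W_\tau\subset W_1$.

Let $\Psi_\tau:W_1\to W_1$ multiply $v$ and $e$ by $\tau$, and $x$ by $P_\tau/P_1$. This map depends smoothly on $\tau\in[0,1]$. For $\tau>0$ it is a diffeomorphism onto $W_\tau$.

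Give $\nu$ a connection metric which equals $ds^2+g_{\nu'}+dv^2$ over the collar, where $g_{\nu'}$ is a connection metric on $\nu'$. Use the same formula over the horns, and extend it over the body as the sum of $dv^2$ and a metric on $T_1$. We call $g$ \emph{adapted} if it is $c^2$ times such a metric, for some $c>0$. Fix an adapted metric $g$.

\emph{Step 2. The tips of the horns.} For a connection metric, the Hessian of $|e|^2/2$ is the vertical part of the metric. So the norm function is convex. In particular $\partial W_\tau$ is convex over $Z$.

Consider a point $(x,s,v)$ of $\partial W_\tau$ with $-1/2\le s<0$, where $P=P_\tau=p+\tau$. We trivialize $L$ locally, and take $c=1$ for the moment. Let $(\xi_1,\xi_2)$, with $\xi_1\ge0$, be the unit outer normal at $(|x|,v)$ of the ellipse with semiaxes $P(s)$ and $\tau$. Near the given point we have on $W_\tau$
\[
\xi_1|x|+\xi_2v-H(s)\le0,\qquad H=(\xi_1^2P^2+\xi_2^2\tau^2)^{1/2},
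\]
with equality at that point. The function on the left is smooth there, since $\xi_1=0$ if $x=0$. Its gradient has norm at least $1$, and its Hessian is at least $-H''ds^2$. Since $\xi_1P\le H$ and $|\xi_2|\tau\le H$,
\[
H''=\frac{\xi_1^2PP''}{H}+\frac{\xi_1^2\xi_2^2\tau^2P'^2}{H^3}\le|p''|+\frac{p'^2}{p}.
\]
The last expression does not involve $\tau$, and it tends to $0$ as $s\to0$. For the given $c$ we can therefore fix $s_0\in(0,1/2)$ such that, for every $\tau$,
\begin{equation}\label{tip}
\text{the principal curvatures of $\partial W_\tau$ are at least $-\eta$ where $s\ge-s_0$.}
\end{equation}

\emph{Step 3. The rest of the boundary.} Let $E$ be the union of the body and $\{s\le-s_0\}$. Define $E'$ in the same way with $s_0/2$. On $E'$ the functions $Q_\tau$ converge smoothly to $Q_0$, and $\Hess Q_\tau\ge-Cg$ for some $C$. Take a cutoff function $\beta\ge0$, at most $1$, equal to $1$ on $E$ and supported in $E'$. Put
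\[
u=\eta\,\beta\arctan\bigl(\Lambda(Q_0-1)\bigr),
\]
regarded as a function on $W_1$ which does not depend on $v$. Then $|u|\le2\eta$, and $\nabla u=\eta\Lambda\beta\nabla Q_0$ where $Q_0=1$. Fix $\Lambda$ so that $\eta\Lambda|\nabla Q_0|^2>C$ on $E\cap\{Q_0=1\}$.

Let $\mu$ be the sum of the least principal curvature of $\partial W_\tau$ and the outer normal derivative of $u$. The least principal curvature for the metric $e^{2u}g$ is $e^{-u}\mu$. We claim that $\mu\ge-2\eta$ for all small $\tau$. Away from $E'$ this follows from Step 2. Over $E'$ put $G=|v|^2/\tau^2+Q_\tau$. On $\partial W_\tau$ we have
\begin{equation}\label{mu}
\mu\ge\frac{\langle\nabla u,\nabla Q_\tau\rangle-C}{|\nabla G|},\qquad
|\nabla G|^2=|\nabla Q_\tau|^2+\frac{4(1-Q_\tau)}{c^2\tau^2}.
\end{equation}
Let $\tau\to0$, and consider boundary points whose projections to $E'$ converge to a point $y$. If $Q_0(y)<1$, then $|\nabla G|\to\infty$, so $\liminf\mu\ge0$. If $Q_0(y)=1$ and $y\in E$, then the numerator in \eqref{mu} is eventually positive. Finally let $Q_0(y)=1$ and $y\notin E$. Then $|\nabla G|$ is bounded away from $0$, and $\langle\nabla u,\nabla Q_\tau\rangle$ has a nonnegative limit. So \eqref{tip} gives $\liminf\mu\ge-\eta$. This proves the claim.

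Thus $\Psi_\tau^*(e^{2u}g)$ satisfies (2) for small $\tau$. The metric $e^{2u}g$ does not depend on $\tau$, and every point of $W_\tau$ is within $O(\tau)$ of $\partial W_\tau$. Hence (3) also holds for small $\tau$. The boundary metric converges to $\Psi_0^*(e^{2u}g)$ as $\tau\to0$. If $c$ was chosen so small that $e^{4\eta}\Psi_0^*g<h$ on $\partial N$, we get (1).

\emph{Step 4. The volume.} Let $(\partial N,h)$ be a round sphere $S$, and let $\eta'>0$. It suffices to find an identification $W_1\cong N$ and an adapted $g$ such that $\Psi_0^*g<(1-\eta')h$ on $S$, while the volume of $\Psi_0^*g$ tends to $\vol(S,h)$ as $\eta'\to0$. We then apply Steps 2 and 3 with $\eta$ much smaller than $\eta'$.

Let $S_+$ be a closed hemisphere, $q$ a point of the equator, and $t$ the signed distance from the equator. For small $\delta$ choose a smooth even function $m$ with $m(0)=0$, $m''(0)>0$, $0<m'\le1+\delta$ for $t>0$, and $m(t)=|t|$ for $|t|\ge\delta$. Replacing $t$ by $m(t)$ defines a smooth fold map $\pi:S\to S_+$. It satisfies $\pi^*h\le(1+O(\delta))h$, and it is a local isometry for $|t|\ge\delta$.

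Identify $S_+\smallsetminus\{q\}$ with an open half-ball at a boundary point of the body of $T_1$. Then
\[
\iota=\bigl(\pi,\ \operatorname{sign}(t)\sqrt{1-Q_0\circ\pi}\bigr)
\]
is a smooth embedding of $S\smallsetminus\{q\}$ in $\partial W_1$, and $\Psi_0\circ\iota=\pi$. Choose the trivialization of $L$ so that $\iota$ has the right orientation. By the disc theorem we can change the identification $W_1\cong N$ by an isotopy so that $\iota$ is the identity outside a small ball around $q$. Let $\zeta$ be a cutoff function on the half-ball which vanishes on the image of this ball, and equals $1$ outside a slightly larger neighborhood of $q$. Start with an adapted metric with very small $c$, and add $(1-2\eta')\zeta h$ to its $T_1$-component. The result has the required properties.
\end{proof}

A \emph{cap} on $N$ is the union $\widehat N$ of $N$ and the cone over $\partial N$, with the apex as base point.

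\begin{prop}\label{cap}
Let $\kappa\in\{0,1\}$, $1\le t_1<\pi/2$ and $\eps>0$. Let $N$ be shallow, and let $h$ be a metric on $\partial N$. Then $\widehat N$ has a metric, smooth away from the apex, with the following properties.
\begin{enumerate}
\item Near the apex it equals $dt^2+\sn^2t\cdot h$.
\item The distance $t$ from the apex has its maximum in $[t_1,t_1+\eps]$.
\item The radial curvature is at least $\kappa-\lambda(t)$, where $\lambda\ge0$ is smooth, is supported in $[1/3,t_1+\eps]$, and has $\int\lambda<\eps$.
\end{enumerate}
If $h$ is round, we can arrange that $\vol\widehat N\ge(1-\eps)\vol(\partial N,h)\int_0^{t_1}\sn^{n-1}$.
\end{prop}

\begin{proof}
Apply Proposition \ref{thin} to $\sn^2t_1\cdot h$, with a small $\eta<\cs t_1/\sn t_1$. Write the resulting boundary metric as $\sn^2t_1\cdot h_1$, so that $h_1\le h$. Glue $N$ to the part $t\le t_1$ of the metric of Lemma \ref{interpolate}. On $N$ extend $t$ as $t_1+d(\cdot,\partial N)$.

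Near the seam the metric is $dt^2+h(t)$, where $h(t)$ is continuous and piecewise smooth. By the choice of $\eta$, the jump of $h'(t)$ at $t_1$ is negative definite. So $h''\le Ch$ as a distribution. Mollify $h(t)$ in $t$, and patch with a cutoff function where it was already smooth. This gives a smooth family which differs from the old one only in an arbitrarily thin layer, and which satisfies $h''\le(C+1)h$ there. For a unit vector $X$ orthogonal to $\partial_t$, the curvature of the plane spanned by $\partial_t$ and $X$ is at least $-h''(X,X)/2$. Hence the radial curvature in the layer is bounded below independently of its width.

The function $t$ is the distance from the apex. The radial curvature can be less than $\kappa$ only in three places: where $1/2\le t\le3/4$, in the layer, and in $N$. Their contributions to $\int\lambda$ are small by Lemma \ref{interpolate}(2), by the above bound, and by Proposition \ref{thin}(3), respectively. The volume estimate follows from $h(t)\ge\sn^2t\cdot h_1$ and the last part of Proposition \ref{thin}.
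\end{proof}

\section{Raising the dimension}

We regard $S^{n-1}$ as the suspension of $S^{n-2}$, with polar angle $\alpha\in[0,\pi]$.

\begin{prop}\label{step}
Let $n\ge3$, and let $M$ be the union of shallow manifolds $N'$ and $N''$ along a connected common boundary $F$. Suppose that $h\ge\omega_{n-2}$ is admissible for $F$. Then for every $c>1$ there is a smooth metric $h'$ on $S^{n-1}$ such that
\[
\omega_{n-1}\le h'\le d\alpha^2+\sin^2\alpha\cdot h
\]
and $c^2h'$ is admissible for $M$.
\end{prop}

\begin{proof}
Let $g_F$ be a conic metric on $(F,o_F)$ with link $h$ and nonnegative radial curvature. Let $\rho$ be the distance from $o_F$, and $D=\max\rho$. We have $g_F=d\rho^2+\rho^2h$ on some ball $\{\rho<\rho_1\}$.

Fix a small $\eps>0$. Let $\varphi(t)$ be a smooth even function with $\varphi=1$ on $[-1,1]$, $0\le\varphi''\le2\eps$, and $\varphi'=\eps$ on $[2,\infty)$. On $\R\times F$ consider the metric
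\[
dt^2+\varphi(t)^2g_F,\qquad o=(0,o_F).
\]
It may be singular along the \emph{axis} $\R\times\{o_F\}$.

\emph{Step 1. The radial curvature of the neck.} The half-plane $\{(t,\rho):\rho\ge0\}$ with the metric $dt^2+\varphi^2d\rho^2$ is half of a Hadamard surface. Let $(r,\alpha)$ be geodesic polar coordinates on it around the origin, with $\alpha$ measured from $\partial_t$. Along each ray $|t|$ is nondecreasing, and $d\rho/dr=\sin\alpha/\varphi^2$ by Clairaut's relation.

The map $(t,x)\mapsto(t,\rho(x))$ does not increase lengths, and the rays lift along the segments of $F$ from $o_F$. Therefore $r$ is the distance from $o$, and the segments from $o$ are exactly these lifts. In particular
\begin{equation}\label{clairaut}
|t|\le r\le|t|+D,\qquad r\sin\alpha\le D\varphi(t)^2 .
\end{equation}
The $F$-component of the velocity of such a segment is radial in $F$, and has length $\sin\alpha/\varphi$. By the curvature formulas for a warped product, the radial curvature off the axis is at least
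\[
-\frac{\varphi''}{\varphi}-\frac{\varphi'^2\sin^2\alpha}{\varphi^4}.
\]
Both terms vanish for $|t|\le1$. By \eqref{clairaut}, the first is at least $-2\eps$ and vanishes for $r\ge D+2$. The second is at least
\[
-\frac{D\eps^2}{r\varphi(t)^2}\ge-\frac{D\eps^2}{r\,(1+\eps\max\{r-D-2,0\})^2}.
\]
Hence the radial curvature is at least $-\lambda_0(r)$, where $\lambda_0\ge0$ is smooth, vanishes near $0$, and satisfies $\int r\lambda_0\le C(D)\eps$.

\emph{Step 2. Smoothing the axis.} On a ray with $\alpha<\pi/2$ we have, for $t\ge2$,
\begin{equation}\label{limit}
\rho=\int_0^t\frac{\sin\alpha\;dt}{\varphi\sqrt{\varphi^2-\sin^2\alpha}}
=\rho_\infty(\alpha)-\frac1\eps\arcsin\frac{\sin\alpha}{\varphi(t)},
\end{equation}
where $\rho_\infty$ is the integral over $[0,\infty)$. It is smooth, with $\rho_\infty(0)=0$. Choose $\alpha_0\in(0,\pi/4)$ with $\rho_\infty(2\alpha_0)<\rho_1$. Let $\zeta(\alpha)=\zeta(\pi-\alpha)$ be a cutoff function which vanishes near $0$ and equals $1$ on $[\alpha_0,\pi-\alpha_0]$. In the region $\rho<\rho_1$, replace $h$ by
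\[
h_\alpha=\omega_{n-2}+\zeta(\alpha)(h-\omega_{n-2}).
\]
The resulting metric $\hat g=dt^2+\varphi^2g_t$ is smooth except at $o$. It is conic at $o$, with link
\[
h'=d\alpha^2+\sin^2\alpha\cdot h_\alpha .
\]

The distance from $o$ and the segments from $o$ are unchanged. Where we have changed the metric, it has the form
\[
dr^2+j(r,\alpha)^2d\alpha^2+(\varphi\rho)^2h_\alpha .
\]
The eigenvalues of its radial curvature operator are $-j_{rr}/j$ and $-(\varphi\rho)_{rr}/(\varphi\rho)$, and they do not involve $h_\alpha$. So the bound $-\lambda_0(r)$ remains valid, and it extends to the axis by continuity.

For $0\le\alpha\le2\alpha_0$ the right-hand side of \eqref{limit} is smooth in $(\alpha,1/\varphi)$ up to $1/\varphi=0$, with positive derivative in $\alpha$. So for $|t|\ge2$ the metrics $g_t$ on $F$ form a smooth family in the parameter $1/\varphi$, up to the value $0$. Let $g_\infty$ be the limit metric. For large $R$, consider $R^{-2}\hat g$, and from now on write $t$ for the rescaled coordinate $t/R$. As $R\to\infty$, this metric converges smoothly on compact subsets of $\{t\ne0\}$ to
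\begin{equation}\label{cone}
dt^2+t^2\eps^2g_\infty .
\end{equation}

\emph{Step 3. Closing the ends.} By Proposition \ref{cap}, with $\kappa=0$ and $t_1=1$, there are caps on $N'$ and $N''$ which equal \eqref{cone} up to some distance $t_0$ from their apexes. Their radial curvature is at least $-\lambda_1(t)$, where $\lambda_1\ge0$ is supported in $[1/3,2]$ and $\int\lambda_1<2\eps$.

We define a metric $g_R$ on $M$. It is $R^{-2}\hat g$ on $[-t_0/2,t_0/2]\times F$, and it is the metric of the caps beyond distance $t_0$ from the apexes. In between we interpolate with a fixed cutoff function of $t$. The distance $|t|$ from the slice $\{0\}\times F$ agrees with the distance from the apex in each cap. The distance $r$ from $o$ satisfies
\[
|t|\le r\le|t|+D/R .
\]

Let $R$ be large. A segment from $o$ to a point with $|t|\le t_0/4$ stays in the region where $g_R=R^{-2}\hat g$. So the radial curvature at such a point is at least $-R^2\lambda_0(Rr)$.

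Consider next segments from $o$ to points with $|t|\ge t_0/4$, and let $R\to\infty$. Their final arcs subconverge to geodesics of a cap along which the distance from the apex increases at unit rate. The metrics converge smoothly there. Hence the radial curvature at these points is at least $-\lambda_1(r)-o(1)$, and $r$ stays bounded.

The integral $\int r\lambda_0$ is scale invariant. So for large $R$ the metric $g_R$ has radial curvature at least $-\lambda(r)$, where $\lambda\ge0$ is smooth, vanishes near $0$, and has $\int r\lambda\le(C(D)+5)\eps$. If $\eps$ is small enough, Lemma \ref{absorb}(2) shows that $c^2h'$ is admissible.
\end{proof}

The links produced by repeating this step are compared with iterated suspensions of a long circle. For $b\ge1$, let $h_b$ be the restriction to $S^d\subset\C\times\R^{d-1}$ of
\[
d|z|^2+b^2|z|^2d\theta^2+|dy|^2,\qquad z=|z|e^{i\theta}.
\]
Inequalities involving $h_b$ are understood off $\{z=0\}$. We have $h_b\le b^2\omega_d$, and the suspension of $h_b$ on $S^d$ is $h_b$ on $S^{d+1}$. The sharp exponent in Theorem \ref{main2} comes from folding the long circle.

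\begin{lem}\label{snake}
Let $d\ge2$ and $b\ge1$. There is a diffeomorphism $\Psi$ of $S^d$, isotopic to an isometry, with $\Psi^*h_b\le C^2b^{2/d}\omega_d$. Here $C$ depends only on $d$.
\end{lem}

\begin{proof}
Let $E\subset\R^2$ be a filled ellipse with semiaxes $2b$ and $1$. Parametrize $\partial E$ by $c(\theta)$, $\theta\in\R/2\pi\mathbb Z$, with constant speed. This speed is at least $b$. Let $\mathbf n$ be the outer normal. The map $c(\theta)+s\mathbf n(\theta)\mapsto(1+s)e^{i\theta}$, $0\le s\le1$, extends to a diffeomorphism from the $1$-neighborhood $E'$ of $E$ onto $\{|z|\le2\}$. Outside $E$ it is $2$-Lipschitz for the metric $d|z|^2+b^2|z|^2d\theta^2$. Compose it with a $3$-Lipschitz radial diffeomorphism which shrinks $\{|z|\le1\}$ by a sufficiently small factor. It then becomes $6$-Lipschitz everywhere.

Stereographic projection from a point $q\in\{z=0\}$ identifies $S^d\smallsetminus\{q\}$ with $\C\times\R^{d-2}$. In these coordinates $h_b\le4(d|z|^2+b^2|z|^2d\theta^2+|dy|^2)$. The complement of the ball $B(q,1)$ lies in $\{|z|\le2,\ |y|\le2\}$. Taking the product with the identity in $y$, we obtain a $12$-Lipschitz diffeomorphism onto $(S^d\smallsetminus B(q,1),h_b)$ from a smooth closed disc in the box $[0,4b+2]\times[0,4]^{d-1}$.

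This box has an expanding embedding in a round sphere of radius $C'b^{1/d}$. Indeed, take a path which runs back and forth through all the lattice points of a cube of side comparable to $b^{1/d}$, and round its corners. A tube of fixed small radius around the path is uniformly bi-Lipschitz to the box. It remains to dilate the cube and map it into the sphere.

By the disc theorem, our diffeomorphism extends to a diffeomorphism from this sphere onto $S^d$ which is isotopic to a similarity. Finally, in polar coordinates around $q$, compose it with $\alpha\mapsto m(\alpha)$. Here $m(\alpha)\le\alpha$, $0<m'\le3$, $m(\alpha)=\alpha$ for $\alpha\ge\pi/2$, and $m$ is linear with sufficiently small slope on $[0,1]$. Since $h_b$ is a suspension, this map is $3$-Lipschitz for $h_b$. The composition is $36$-Lipschitz everywhere.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{restate1}]
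Put $b=2k-1$. We show by induction on the dimension that, for every $c>1$, there is an admissible metric $h$ with
\begin{equation}\label{induct}
\omega_{n-1}\le h\le c^2h_b .
\end{equation}
The induction starts from closed surfaces with $\chi=2-2j$, where $0\le j\le k$. If $j=0$, take a metric of nonnegative curvature on $S^2$ which is flat near $o$. Its link is $d\theta^2$. If $j\ge1$, the surface, orientable or not, is obtained from a regular Euclidean $4j$-gon by identifying the sides in pairs, so that all vertices become one point $o$. This is a flat conic metric with link $(2j-1)^2d\theta^2$. The induction step is given by Propositions \ref{split}(2) and \ref{step}.

By \eqref{induct} and Lemma \ref{absorb}(2), the metric $a^2\omega_{n-1}$ is admissible for every $a>b$. Now let $\Psi$ be the map of Lemma \ref{snake} with $d=n-1$. Since it is isotopic to an isometry, it can be used to change the polar coordinates at $o$. So $\Psi^*h$ is admissible too. Hence $a^2\omega_{n-1}$ is also admissible for every $a>Cb^{1/(n-1)}$. Lemma \ref{model} completes the proof, with $C_n=2C$.
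\end{proof}

\begin{proof}[Proof of Theorem \ref{restate2}]
Let $a'>a$. We first show that $a'^2\omega_{n-1}$ is admissible. We have $\max r\le\ell$. After lowering $K$ slightly, and extending it past $\ell$ if necessary, we may assume that $f>0$ on $(0,r_1]$ and $f'<a'$ on $[0,r_1]$, for some $r_1>\max r$. In normal coordinates at $o$, interpolate on $\{\delta/2\le r\le\delta\}$ between the Euclidean metric and $g$. By the Gauss lemma this does not change $r$, and the curvature stays bounded as $\delta\to0$. So the new metric is controlled by a function which equals $r$ near $0$ and converges to $f$ in $C^1$ as $\delta\to0$. Lemma \ref{absorb}(1) applies.

We may therefore assume that $M$ has a conic metric with link $a^2\omega_{n-1}$ and nonnegative radial curvature, and let $a'\to a$ at the end. By \eqref{hess}, the function $u=r^2/2$ satisfies $u''\le1$ along unit speed geodesics which avoid $o$. The directional derivative of $r$ at $x$ is
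\[
d_xr(v)=-\max_\xi\langle v,\xi\rangle,
\]
where $\xi$ runs over the directions at $x$ of the segments to $o$. Put $|\nabla r|=\max\{0,\max_{|v|=1}d_xr(v)\}$ and $|\nabla u|=r|\nabla r|$.

We use the gradient flow $\Phi_t$, $t\ge0$, of the semiconcave function $u$ on $M\smallsetminus\{o\}$; see \cite[\S2]{Pet}. It is continuous, and $\Phi_t$ multiplies lengths by at most $e^t$. Along an orbit, $u$ increases at the rate $|\nabla u|^2$, and $e^{-t}|\nabla u|$ is nonincreasing. The flow fixes the points with $|\nabla u|=0$. It moves points along each segment from $o$ with $dr/dt=r$.

Choose loops $\gamma_1,\gamma_2,\dots$ at $o$ as follows. Let $\gamma_j$ be a shortest loop whose class is not in the subgroup $G_{j-1}$ generated by the preceding ones. Let $q_j$ be its midpoint. The two halves of $\gamma_j$ are segments, since otherwise $\gamma_j$ would be a product of two shorter loops. They leave $q_j$ in opposite directions, so $q_j$ is fixed by the flow.

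We claim that the initial directions of the loops are more than $1/50$ apart in the link. A ball of radius $1/100$ fills at least the fraction $(100\pi a)^{-(n-1)}$ of the link. So the claim proves the theorem.

Suppose that the claim fails for $\gamma_i$ and $\gamma_j$, where $i<j$. Rescale so that $r(q_j)=1$. Let $\widehat M$ be the covering of $M$ in which exactly the loops of $G_{j-1}$ lift to closed loops at a point $\hat o$. A segment from a point $x\in M$ to $o$, lifted from a point $\hat x$ over $x$, is of the \emph{first kind} if it ends at $\hat o$. Otherwise it is of the \emph{second kind}.

\begin{ass}\label{kinds}
If $r(x)<1.06$, two segments of different kinds at $\hat x$ make an angle greater than $2\pi/3$.
\end{ass}

\begin{proof}
Otherwise join their directions by an arc of unit vectors $v$, each within $\pi/3$ of one of them. Then $d_xr(v)\le-1/2$, and so
\[
r(\exp_xsv)^2\le r(x)^2-r(x)s+s^2\qquad(0\le s\le r(x)/2).
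\]
At $s=r(x)/2$ the right-hand side is $3r(x)^2/4<1$. The points $\exp_xsv$ for this $s$ join the midpoints of the two segments. Hence the loop at $o$ formed by the two segments is homotopic to a loop in the open ball $B(o,1)$. Such a loop is a product of loops of length less than $2$, and these belong to $G_{j-1}$. This contradicts the assumption that the kinds are different.
\end{proof}

\begin{ass}\label{path}
Lift $\gamma_i$ and $\gamma_j$ starting from $\hat o$. The midpoints $\hat q_i$ and $\hat q_j$ of the lifts are joined by a path over which $r<1.06$ and $|\nabla r|<0.45$.
\end{ass}

\begin{proof}
For small $\delta$, join $\gamma_i(\delta)$ to $\gamma_j(\delta)$ by an arc of length at most $\delta/50$ in $\{r=\delta\}$. Its image $c_0$ under $\Phi_{\log(1/\delta)}$ joins $q_i$ to $q_j$, and has length at most $1/50$. The path $c_1=\Phi_1(c_0)$ has the same endpoints, and has length at most $e/50$. Lifting the flow, we obtain a lift of $c_1$ from $\hat q_i$ to $\hat q_j$.

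For $x\in c_0$ we have $0.98\le r(x)\le r(\Phi_1x)<1.06$. Therefore
\[
\frac{1-e^{-2}}{2}\,|\nabla u|^2(\Phi_1x)\le u(\Phi_1x)-u(x)\le\frac{1.06^2-0.98^2}{2}.
\]
This gives $|\nabla u|<0.44$ and $|\nabla r|<0.45$ on $c_1$.
\end{proof}

Let $A$ be the set of parameters of this path at which there are segments of both kinds. It contains the endpoint $\hat q_j$, because $\gamma_j\notin G_{j-1}$. At $\hat q_i$ there are two opposite segments of the first kind, because $\gamma_i\in G_{j-1}$. By Assertion \ref{kinds} there is none of the second kind. So $A$ does not contain the other endpoint.

Clearly $A$ is closed. It is also open. Suppose that a point $\hat x$ with segments of both kinds is the limit of points $\hat x_m$ of the path at which all segments are of one and the same kind. Let $\xi$ be the direction of a segment of the other kind at $\hat x$, and take unit vectors $\xi_m\to\xi$ at $\hat x_m$. By Assertion \ref{kinds}, we have $\liminf d_{x_m}r(\xi_m)\ge1/2$. This contradicts Assertion \ref{path}.

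Thus $A$ is a nonempty proper subset of an interval which is both open and closed. This contradiction proves the claim.
\end{proof}

\section{Positive radial curvature and volume}

\begin{proof}[Proof of Theorem \ref{restate3}]
Let $N$ be the shallow complement of a ball, and fix $t_1<\pi/2$ close to $\pi/2$. Apply Proposition \ref{cap} with $\kappa=1$ and $h=\omega_{n-1}$. The cap is the smooth manifold $M$, with a metric $g$ which is round near $o$. We have $t_1\le\max r<\pi/2$, and the volume is at least a number close to $\frac12\vol S^n$.

On $[0,\pi/2]$ the metric $g$ is controlled by the solution of $f''+(1-\lambda)f=0$ which equals $\sin r$ on $[0,1/3]$. As $\int\lambda\to0$, this solution converges to $\sin r$ in $C^1$. Fix a small $\gamma>0$, and put
\[
\sigma=\gamma+(1-\gamma)\cos r .
\]
If $\int\lambda$ is small enough, then $\sigma>f'$ on $(0,\pi/2]$. Define $w$ by $w(0)=0$ and $w'=(\sigma-f')/f$. Near $0$ we have $w'=\gamma\tan(r/2)$, so $e^{2w(r)}g$ is smooth at $o$. Moreover $0\le w\le O(\gamma)$, and
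\[
\overline K=(1-\gamma)e^{-2w}\,\frac{\sin r}{f}\ge1-O(\gamma).
\]
Proposition \ref{conformal} gives a smooth metric $\bar g\ge g$ with radial curvature at least $1-O(\gamma)$. A rescaling by a factor close to $1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In cases (2) and (3), $M$ has one $0$-handle and no other handles of index less than $n/2$; for (2) see Remark \ref{handles}. The complement of the $0$-handle is built from dual handles of index at most $n/2$. It is shallow by Proposition \ref{split}(1).

In case (1), the complement of a ball is obtained from $D^n=D^{n-2}\times D^2$ by attaching handles along a split union of Hopf links $S^{p-1}\sqcup S^{q-1}$, where $p+q=n$. We realize such a link in $\R^{p-1}\times\R\times\R^{q-1}$. Its components are the unit sphere of $\R^{p-1}\times\R\times\{0\}$ centered at $0$, and the unit sphere of $\{0\}\times\R\times\R^{q-1}$ centered at $(0,1,0)$. Project along $(e,0,e')$, where $e$ and $e'$ are unit vectors. This embeds each sphere in $\R^{n-2}$, and the two images meet in exactly two points. So the complement is shallow by Lemma \ref{shadow}.

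In all cases Theorem \ref{restate3} applies.
\end{proof}

\begin{rem}
After rescaling, the manifolds of Theorem \ref{main3} are referred to \emph{every} surface of revolution. They include all connected sums of copies of $\C P^2$, $\overline{\C P^2}$ and $S^2\times S^2$. On the other hand, by Theorem \ref{restate2} the fundamental group of a closed $n$-manifold of nonnegative radial curvature has rank at most $(100\pi)^{n-1}$.
\end{rem}

\begin{rem}
Two cases are not decided here. The widening of the neck in Proposition \ref{step} uses some negative curvature. So we do not know whether Theorem \ref{main1} remains true when $\wM$ is the Euclidean plane. In dimension four, Theorem \ref{restate1} is in terms of the number of $1$-handles, and we do not know whether the rank of the fundamental group can take its place.
\end{rem}

\end{document}
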